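# A short proof of the duality for algebras of partial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLean proved that algebras of partial functions under composition, antidomain, range and preferential union are dual to Stone étale categories in which every arrow is an epimorphism. We give a short proof whose only substantial input is Stone duality for Boolean algebras. The main simplification is that the sections of such a category act faithfully, by division, on its arrows together with one extra point per object. This replaces the representation theorems of Schein and of Hirsch, Jackson and Mikulás. It also shows that a representable algebra with $n$ elements is representable on at most $n$ points.

## 1. The theorem and its history

Partial functions and arrows are composed from left to right, and composition is written as juxtaposition.

### Algebras

An *algebra of partial functions* on a set $X$ is a nonempty set of partial functions on $X$ closed under:

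- composition $ab$;
- antidomain $\mathsf A(a)$, the identity on the complement of the domain of $a$;
- range $\mathsf R(a)$, the identity on the image of $a$;
- preferential union $a\sqcup b$, equal to $a$ where $a$ is defined and to $b$ elsewhere.

The empty function $0=\mathsf A(a)a$, the identity $1=\mathsf A(0)$ and the domain $\mathsf D(a)=\mathsf A(\mathsf A(a))$ are derived operations. An algebra isomorphic to an algebra of partial functions is *representable*. Let $\mathscr A$ be the category of representable algebras and all homomorphisms.

### Categories

A *Stone étale category* $C$ is a small category with a space $C_0$ of objects and a space $C_1$ of arrows, such that:

- the source map $d$, the target map $r$, composition and $x\mapsto 1_x$ are continuous;
- $C_0$ is a Stone space (possibly empty), $d$ is a local homeomorphism, and $r$ is open.

Write $C_x=d^{-1}(x)$ for the *star* of an object $x$. An arrow $g$ is an *epimorphism* if $gk=gk'$ implies $k=k'$.

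A *star-coherent multivalued functor* $F\colon C\to E$ consists of a continuous map $f\colon C_0\to E_0$ and a relation $F\subseteq C_1\times E_1$ satisfying the following.

- **(M1)** If $c\,F\,g$, then $dg=f(dc)$ and $rg=f(rc)$.
- **(M2)** $1_x\,F\,1_{fx}$ for all $x$. If $c\,F\,g$ and $c'\,F\,g'$ and $cc'$ is defined, then $cc'\,F\,gg'$.
- **(M3)** For each $x\in C_0$ and $g\in E_{fx}$ there is exactly one $c\in C_x$ with $c\,F\,g$.
- **(M4)** $F^{-1}U$ is open for every open $U\subseteq E_1$.
- **(M5)** $f^{-1}(rU)\subseteq r(F^{-1}U)$ for every open $U\subseteq E_1$.

This is the definition in [10]. There, (M1), (M2) and (M4) define a multivalued functor of topological categories, (M3) is star injectivity together with star surjectivity, and (M5) is co-pseudo star surjectivity. Identity relations satisfy the conditions, and each condition passes to a composite by applying it twice. Let $\mathscr C$ be the category of Stone étale categories all of whose arrows are epimorphisms, with these morphisms.

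**Theorem** (McLean [10, Theorem 3.7]). *The categories $\mathscr A$ and $\mathscr C$ are dually equivalent.*

### Previous proofs

McLean's proof follows Lawson's duality for inverse monoids [8]. In more than two dozen lemmas it develops a calculus of prime filters, constructs two functors, and identifies both double duals. To show that the algebra attached to a category is representable, it invokes the axiomatisation theorem of Hirsch, Jackson and Mikulás [5, §4]. The proof of that theorem builds an auxiliary algebra of ultrafilters and applies to it Schein's representation theorem for semigroups with domain and range ([11]; see [6] for an account in English).

There is also a route through more general dualities. Cockett and Garner [2] prove an equivalence that includes one between Boolean restriction monoids and ample categories. Kudryavtseva [7] uses germs to prove that Boolean range semigroups are equivalent to ample categories with open target map. Both papers obtain their equivalences by restricting an adjunction. Lawson [9, §2] gives a recent prime-filter account of the two-sided analogue.

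These dualities concern axiomatically defined algebras. To deduce McLean's theorem from [7], one must still match the morphisms and prove that the epimorphism condition corresponds to representability. The known results supplying representability are Schein's theorem and its extensions [3, 5].

### What is new

The theorem is McLean's. The proof below is simpler than both routes in two specific ways.

1. **Representability comes from one formula** (Section 3). No axiomatisation and no form of Schein's theorem is used. The formula also gives a linear bound for finite representations (Corollary 4), which I have not seen in the literature.
2. **Only one functor is constructed.** Its full faithfulness is proved by evaluating sections at points (Section 4), so germs are needed only for objects (Section 5). The proof needs no prime filters of the algebra, no adjunction, no double dual of a category and no naturality checks.

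Several ingredients are known. The algebra of sections is the one in [10]. Germs are classical; their use here was suggested in [10] and is carried out in greater generality in [7]. Reading (M3) as a lifting operation is the cofunctor viewpoint of [4, 2, 7]. Division is the familiar device behind the inverse hull of a one-sided cancellative semigroup [1]. The point of Section 3 is that division, once made total, represents all four operations.

We use Stone duality in the following form. The ultrafilters of a Boolean algebra $B$ form a Stone space, and $e\mapsto[e]=\{x: e\in x\}$ is an isomorphism from $B$ onto its algebra of clopen sets. For Stone spaces $Y$ and $Z$, every Boolean homomorphism $\operatorname{Clop}(Z)\to\operatorname{Clop}(Y)$ is $f^{-1}$ for a unique continuous $f\colon Y\to Z$.

## 2. Sections

Let $C$ be a Stone étale category. A *section* is a continuous map $a\colon\operatorname{dom}a\to C_1$, with $\operatorname{dom}a\subseteq C_0$ clopen, such that $d(a(x))=x$. It is determined by its image, which we denote by $|a|$. Put $x\cdot a=r(a(x))$. For clopen $K$, let $1_K$ be the section $x\mapsto1_x$ on $K$.

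We need three standard facts.

- **(S1)** A right inverse $a$ of $d$ on a clopen set is continuous if and only if its image is open.
- **(S2)** The images of sections form a base of $C_1$.
- **(S3)** Two sections that agree at $x$ agree on a clopen neighbourhood of $x$.

For (S1), suppose $a$ is continuous. If $d$ is injective on an open set $W$, then $W\cap|a|=W\cap d^{-1}(a^{-1}W)$ is open, and such sets $W$ cover $C_1$. Conversely, if $|a|$ is open, then $a^{-1}U=d(U\cap|a|)$ is open for all open $U$. For (S2), restrict local inverses of $d$ to clopen sets. For (S3), note that $a$ and $b$ agree on the open set $d(|a|\cap|b|)$.

Let $S(C)$ be the set of sections, with the operations
$$
(ab)(x)=a(x)\,b(x\cdot a),\qquad \mathsf A(a)=1_{C_0\setminus\operatorname{dom}a},\qquad \mathsf R(a)=1_{r|a|},
$$
and with $a\sqcup b$ equal to $a$ on $\operatorname{dom}a$ and to $b$ on $\operatorname{dom}b\setminus\operatorname{dom}a$.

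These are again sections. The domain of $ab$ is the clopen set $\{x\in\operatorname{dom}a: x\cdot a\in\operatorname{dom}b\}$. The set $r|a|$ is open because $r$ is open, and closed because it is compact. Continuity is immediate in each case.

## 3. Representation by division

**Proposition 1.** *If $C\in\mathscr C$, then $S(C)$ is representable.*

*Proof.* For each object $x$ take a new point $*_x$, and put $V_x=C_x\cup\{*_x\}$. Let $X$ be the union of the disjoint sets $V_x$. For an arrow $g\colon x\to y$ and $p\in V_x$, define $g\backslash p\in V_y$ by
$$
g\backslash p=\begin{cases}k&\text{if }p=gk\text{ for an arrow }k,\\ *_y&\text{if there is no such arrow.}\end{cases}
$$
This is well defined because $g$ is an epimorphism. It has three properties.

- (a) $1_x\backslash p=p$ and $(gg')\backslash p=g'\backslash(g\backslash p)$. Indeed, each side of the second equation is the arrow $k$ exactly when $p=gg'k$, and is $*_{rg'}$ if there is no such $k$.
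- (b) The map $p\mapsto g\backslash p$ sends $V_x$ onto $V_y$, because $g\backslash(gk)=k$ and $g\backslash{*_x}=*_y$.
- (c) $g\backslash p$ is an identity arrow if and only if $p=g$.

For a section $a$, define a partial function $\rho(a)$ on $X$ by
$$
\rho(a)\colon\ p\longmapsto a(x)\backslash p\qquad(x\in\operatorname{dom}a,\ p\in V_x).
$$
By (a), $\rho(ab)=\rho(a)\rho(b)$, and $\rho(1_K)$ is the identity on $\bigcup_{x\in K}V_x$. The domain of $\rho(a)$ is $\bigcup_{x\in\operatorname{dom}a}V_x$, and its restriction to $V_x$ depends only on $a(x)$. So $\rho$ preserves $\mathsf A$ and $\sqcup$. By (b), the image of $\rho(a)$ is $\bigcup_{y\in r|a|}V_y$, so $\rho$ preserves $\mathsf R$. By (c), $|a|$ is the set of points that $\rho(a)$ sends to identity arrows, so $\rho$ is injective. ∎

Schein's construction also preserves intersections under suitable axioms [6]. Ours need not, because parallel arrows act identically on $*_x$. Intersection is not in our signature, which is why so small a construction suffices.

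## 4. Morphisms

**Proposition 2.** *Let $C,E\in\mathscr C$. The formula $|F^*a|=F^{-1}|a|$ defines a bijection $F\mapsto F^*$ from the morphisms $C\to E$ to the homomorphisms $S(E)\to S(C)$.*

*Proof.* **Construction of $F^*$.** Assume for now only (M1)–(M4), and let $a\in S(E)$. By (M1) and (M3), the set $F^{-1}|a|$ contains exactly one arrow with source $x$ if $fx\in\operatorname{dom}a$, and none otherwise. By (M4) and (S1), it is the image of a section $F^*a$ with domain $f^{-1}(\operatorname{dom}a)$. Thus
$$
(F^*a)(x)\text{ is the unique arrow in }C_x\text{ related to }a(fx).\tag{1}
$$

By (M1), $f(x\cdot F^*a)=(fx)\cdot a$, so $(F^*a)(F^*b)$ and $F^*(ab)$ have the same domain. They are equal by (M2) and (1). In the same way $F^*1_K=1_{f^{-1}K}$, so $F^*$ preserves $\mathsf A$. It preserves $\sqcup$ by (1).

The sections $F^*\mathsf R(a)$ and $\mathsf R(F^*a)$ are the identity sections on $f^{-1}(r|a|)$ and $r(F^{-1}|a|)$ respectively. The first set contains the second by (M1), and the reverse inclusion is (M5) for $U=|a|$. Both sides of (M5) preserve unions in $U$, so (S2) gives
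$$
F^*\text{ preserves }\mathsf R\iff\text{(M5) holds}.\tag{2}
$$

**Injectivity.** The homomorphism $F^*$ determines $f$, because $F^*1_K=1_{f^{-1}K}$. It then determines $F$ by (1), because every arrow of $E$ lies on a section.

**Surjectivity.** Let $h\colon S(E)\to S(C)$ be a homomorphism. The sections $1_K$ are exactly the values of $\mathsf A$. On them, composition and $\mathsf A$ are intersection and complement. So Stone duality gives a continuous $f\colon C_0\to E_0$ with $h(1_K)=1_{f^{-1}K}$. Since $h$ preserves $\mathsf D$, we have $\operatorname{dom}h(a)=f^{-1}(\operatorname{dom}a)$. Define
$$
F=\bigl\{\bigl(h(a)(x),\,a(fx)\bigr): a\in S(E),\ x\in\operatorname{dom}h(a)\bigr\}.
$$

(M1) The condition on sources is clear. For $x\in\operatorname{dom}h(a)$ and clopen $K\subseteq E_0$,
$$
f(x\cdot h(a))\in K\iff x\in\operatorname{dom}h(a1_K)\iff fx\in\operatorname{dom}(a1_K)\iff(fx)\cdot a\in K.
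$$
Clopen sets separate points, so $f(x\cdot h(a))=(fx)\cdot a$. This is the condition on targets.

(M2) Taking $a=1_{E_0}$ gives $1_x\,F\,1_{fx}$. Suppose $(c,g)$ arises from $(a,x)$ and $(c',g')$ arises from $(b,\,x\cdot h(a))$. Then $(cc',gg')$ arises from $(ab,x)$, by (M1) and $h(ab)=h(a)h(b)$.

(M3) By (S2), each $g\in E_{fx}$ has the form $a(fx)$, which gives existence. If also $g=b(fx)$, then (S3) gives a clopen $K\ni fx$ with $1_Ka=1_Kb$. Applying $h$ and evaluating at $x$ gives $h(a)(x)=h(b)(x)$, which is uniqueness.

(M4) By (M1) and (M3), $F^{-1}|a|=|h(a)|$. This set is open, and (S2) gives (M4).

The last equation says that $F^*=h$. Hence (M5) holds by (2). ∎

## 5. Every representable algebra is an algebra of sections

**Proposition 3.** *Every $\mathfrak A\in\mathscr A$ is isomorphic to $S(C)$ for some $C\in\mathscr C$.*

*Proof.* We may assume that $\mathfrak A$ consists of partial functions. Let $B$ be the set of its members that are restrictions of the identity. Identifying these with their domains makes $B$ a Boolean algebra of sets, with composition as intersection and $\mathsf A$ as complement. The letter $e$ always denotes an element of $B$.

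Note that $\mathsf D(ae)$ is the preimage of $e$ under $a$. The following hold for all partial functions:
$$
\mathsf D(ab)=\mathsf D(a\mathsf D(b)),\qquad ae=\mathsf D(ae)a,\qquad ab=ab'\Rightarrow\mathsf R(a)b=\mathsf R(a)b'.\tag{3}
$$

**Objects.** Let $C_0$ be the Stone space of $B$. Taking preimages under $a$ is a Boolean homomorphism from $B$ to the algebra of elements below $\mathsf D(a)$. So for $x\in[\mathsf D(a)]$ the set
$$
x\cdot a=\{e:\mathsf D(ae)\in x\}
$$
is an ultrafilter. The map $x\mapsto x\cdot a$ is continuous, since the preimage of $[e]$ is $[\mathsf D(ae)]$. Clearly $x\cdot e=x$ for $e\in x$. The first identity in (3) gives $x\cdot(ab)=(x\cdot a)\cdot b$, each side being defined exactly when the other is. Moreover,
$$
\{x\cdot a: x\in[\mathsf D(a)]\}=[\mathsf R(a)].\tag{4}
$$
Indeed, the left side is compact, so it is the intersection of the clopen sets containing it. It lies in $[e]$ exactly when $\mathsf D(a)\le\mathsf D(ae)$, that is, when $\mathsf R(a)\le e$.

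**Arrows.** Among the pairs $(x,a)$ with $\mathsf D(a)\in x$, identify $(x,a)$ with $(x,b)$ when $ea=eb$ for some $e\in x$. This is an equivalence relation because $x$ is a filter. Write $a_x$ for the class of $(x,a)$, and $C_1$ for the set of classes. Note that $(ea)_x=a_x$ for $e\in x$. Define
$$
d(a_x)=x,\qquad r(a_x)=x\cdot a,\qquad a_x\,b_{x\cdot a}=(ab)_x.
$$

These do not depend on representatives. If $ea=ea'$ with $e\in x$, then $x\cdot a=x\cdot(ea)=x\cdot a'$ and $eab=ea'b$. If $eb=eb'$ with $e\in x\cdot a$, then $\mathsf D(ae)\in x$ and
$$
\mathsf D(ae)ab=aeb=aeb'=\mathsf D(ae)ab'.
$$
The monoid laws of $\mathfrak A$ now make $C$ a category with identities $1_x$.

Every arrow is an epimorphism. Suppose $a_xb_y=a_xb'_y$, where $y=x\cdot a$. Then $eab=eab'$ for some $e\in x$, so $\mathsf R(ea)b=\mathsf R(ea)b'$ by (3). By (4), $\mathsf R(ea)\in x\cdot(ea)=y$. Hence $b_y=b'_y$.

**Topology.** Define $\hat a\colon[\mathsf D(a)]\to C_1$ by $\hat a(x)=a_x$. Then $\widehat{ea}$ is the restriction of $\hat a$ to $[e]\cap[\mathsf D(a)]$. If $a_x=b_x$, witnessed by $e\in x$, then $a_x\in|\widehat{ea}|\subseteq|\hat a|\cap|\hat b|$. So the images $|\hat a|$ form a base of a topology on $C_1$, and the sets $|\widehat{ea}|$ with $e\in x$ form a neighbourhood base at $a_x$.

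It follows that $d$ restricts to a homeomorphism $|\hat a|\to[\mathsf D(a)]$ with inverse $\hat a$. Thus $d$ is a local homeomorphism. The other structure maps are continuous:

- the map $x\mapsto1_x$ is $\hat 1$;
- on $|\hat a|$, the target map is $g\mapsto(dg)\cdot a$;
- on the composable pairs in $|\hat a|\times|\hat b|$, composition is $(g,g')\mapsto\widehat{ab}(dg)$.

Finally, $r$ is open by (4). So $C\in\mathscr C$, and each $\hat a$ is a section.

**The isomorphism.** The map $a\mapsto\hat a$ preserves composition by definition. Since $\hat e=1_{[e]}$, it preserves $\mathsf A$ and, by (4), also $\mathsf R$. It preserves $\sqcup$ because $a\sqcup b$ has domain $\mathsf D(a)\vee\mathsf D(b)$, agrees with $a$ on $\mathsf D(a)$, and agrees with $b$ on $\mathsf A(a)$.

Suppose $\hat a=\hat b$. Then $\mathsf D(a)=\mathsf D(b)$, and the sets $[e]$ with $ea=eb$ cover $[\mathsf D(a)]$. By compactness, the common domain of $a$ and $b$ is covered by finitely many sets $e$ on which they agree. So $a=b$.

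Let $s$ be a section. Its image is compact and open, so $|s|=|\hat a_1|\cup\dots\cup|\hat a_n|$ for some $a_1,\dots,a_n$ (take $a_1=0$ if $s$ is empty). Each $\hat a_i$ is a restriction of $s$. Hence $s=\hat a_1\sqcup\dots\sqcup\hat a_n$, which is the image of $a_1\sqcup\dots\sqcup a_n$. ∎

**Proof of the Theorem.** Inverse images of relations respect identities and reverse composition. So by Propositions 1 and 2, the assignments $C\mapsto S(C)$ and $F\mapsto F^*$ define a full and faithful functor $\mathscr C^{\mathrm{op}}\to\mathscr A$. It is essentially surjective by Proposition 3, and is therefore an equivalence. ∎

## 6. Two consequences

Hirsch, Jackson and Mikulás [5] obtain finite representations of finite algebras by a separate modification of Schein's construction. Here they come directly from the proof, with a linear bound.

**Corollary 4.** *A representable algebra with $n<\infty$ elements has a representation on at most $n$ points.*

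*Proof.* Write the algebra as $S(C)$, as in Proposition 3. The space $C_0$ is finite and discrete, so a section is any choice of at most one arrow from each star. Hence $n=\prod_x\#V_x$. Proposition 1 uses $\sum_x\#V_x$ points, and the sum is at most the product because every $\#V_x\ge2$. ∎

No general bound can be below $n-1$ for all large $n$. The powers of a $p$-cycle, with $p$ prime, together with the empty function form an algebra with $p+1$ elements. Any representation of it contains a permutation of order $p$, and so needs at least $p$ points.

McLean's restricted duality also follows. Order an algebra by $a\le b\iff\mathsf D(a)b=a$; in $S(C)$ this means $|a|\subseteq|b|$. A *prime filter* is a nonempty, proper, upward closed, downward directed subset $P$ such that $a\sqcup b\in P$ implies $a\in P$ or $b\in P$. A homomorphism is *locally proper* if the preimage of every prime filter is a prime filter.

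**Corollary 5** ([10, Theorem 3.8]). *The duality restricts to one between locally proper homomorphisms and single-valued star-coherent functors.*

*Proof.* For an arrow $c$, the set $P_c=\{a: c\in|a|\}$ is a prime filter, by (S2). If $P_c\subseteq P_{c'}$, then restricting a section through $c$ to small clopen sets gives $dc=dc'$, and hence $c=c'$.

Every prime filter $P$ of $S(C)$ has this form. Fix $a\in P$. The sets $|b|$ with $b\in P$ and $b\le a$ form a directed family of nonempty closed subsets of the compact space $|a|$. They therefore share an arrow $c$, and directedness gives $P\subseteq P_c$. If $b\in P_c$, choose a clopen $K\ni dc$ with $1_Ka=1_Kb$. In the decomposition $a=1_Ka\sqcup\mathsf A(1_K)a$, the second term is not in $P_c$. So the first term lies in $P$, and hence so does $b$.

Finally, $(F^*)^{-1}(P_c)=\bigcup_{c\,F\,g}P_g$. By the two preceding paragraphs, this is a prime filter if and only if $c$ is related to exactly one arrow $g$. ∎

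## References

1. A. H. Clifford and G. B. Preston, *The Algebraic Theory of Semigroups*, Vol. I, American Mathematical Society, 1961.
2. R. Cockett and R. Garner, Generalising the étale groupoid–complete pseudogroup correspondence, *Adv. Math.* 392 (2021). arXiv:2004.09699.
3. J. R. B. Cockett, X. Guo and P. Hofstra, Range categories I: General theory, *Theory Appl. Categ.* 26 (2012), 412–452.
4. P. J. Higgins and K. C. H. Mackenzie, Duality for base-changing morphisms of vector bundles, modules, Lie algebroids and Poisson structures, *Math. Proc. Cambridge Philos. Soc.* 114 (1993), 471–488.
5. R. Hirsch, M. Jackson and S. Mikulás, The algebra of functions with antidomain and range, *J. Pure Appl. Algebra* 220 (2016), 2214–2239. arXiv:1410.3981.
6. M. Jackson and T. Stokes, Partial maps with domain and range: extending Schein's representation, *Comm. Algebra* 37 (2009), 2845–2870.
7. G. Kudryavtseva, Relating ample and biample topological categories with Boolean restriction and range semigroups, arXiv:2410.22181.
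8. M. V. Lawson, A noncommutative generalization of Stone duality, *J. Aust. Math. Soc.* 88 (2010), 385–404.
9. M. V. Lawson, Embedding Boolean ample monoids as full submonoids of Boolean inverse monoids, arXiv:2604.07152.
10. B. McLean, A categorical duality for algebras of partial functions, *J. Pure Appl. Algebra* 225 (2021), 106755. Theorem numbers refer to arXiv:2009.07895.
11. B. M. Schein, Restrictively multiplicative algebras of transformations, *Izv. Vysš. Učebn. Zaved. Matematika* 1970, no. 4 (95), 91–102 (in Russian).
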